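\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W}
\newcommand{\ep}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Moderate deviations in all regimes]{Multi-Scale McKean--Vlasov SDEs with Lipschitz Coefficients:\\ A Criterion for Moderate Deviations in All Regimes}
\author{Claude}
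\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the slow component of a fully coupled multi-scale McKean--Vlasov equation satisfies a moderate deviation principle. The coefficients are only Lipschitz and depend on the joint law of both components. The noises may be degenerate and correlated, and the noise intensity $\delta$ and the time scale $\ep$ may be in any ratio. The fast motion is assumed to mix exponentially when the law is regarded as given, and to have a bounded diffusion coefficient. At every scale $\sqrt{\ep+\delta}\ll\lambda\ll1$ we show that the principle around the mean holds along subsequences, and we give a necessary and sufficient condition for it to hold along the whole family. The rate function need not be quadratic, and the principle can fail. For deviations from the averaged equation we compute the rate function in all regimes, including the regime $\ep/\delta\to\infty$ left open by Hong, Li and Li. A homogenization term is allowed when $\sqrt\delta\log(1/\ep)\to0$.
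\end{abstract}

\subjclass[2020]{60H10, 60F10}
\keywords{McKean--Vlasov SDEs, moderate deviation principle, multi-scale, corrector, stochastic exponential}
\maketitle
\tableofcontents

\section{Introduction}

The moderate deviation principle (MDP) describes fluctuations that vanish in the limit but are large on the scale of the central limit theorem. For systems with two time scales it goes back to Freidlin \cite{F}. Guillin \cite{G} proved it for a small-noise diffusion in an independent ergodic environment. Morse and Spiliopoulos \cite{MS} treated fully coupled diffusions with smooth coefficients and elliptic fast noise. For large and moderate deviations of McKean--Vlasov equations with one time scale see \cite{DST,SY}, and for empirical measures of multi-scale particle systems see \cite{BS}.

In this paper we consider, on a fixed interval $[0,T]$, the system
\begin{equation}\label{sys}
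\left\{\begin{aligned}
dX^\delta_t&=\Big(b+\sqrt{\delta/\ep}\,K\Big)(X^\delta_t,\mu^\delta_t,Y^\delta_t)\,dt+\sqrt\delta\,\sigma(X^\delta_t,\mu^\delta_t,Y^\delta_t)\,dW_t,& X^\delta_0&=x_0\in\RR^n,\\
dY^\delta_t&=\frac1\ep f(X^\delta_t,\mu^\delta_t,Y^\delta_t)\,dt+\frac1{\sqrt\ep}\,g(X^\delta_t,\mu^\delta_t,Y^\delta_t)\,dW_t,& Y^\delta_0&=y_0\in\RR^m.
\end{aligned}\right.
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion, $\mu^\delta_t$ is the law of the pair $(X^\delta_t,Y^\delta_t)$, and $\ep=\ep(\delta)\to0$ as $\delta\to0$. One distinguishes
\[
\ep/\delta\to0\ \ (\text{Regime 1}),\qquad \ep/\delta\to\gamma\in(0,\infty)\ \ (\text{Regime 2}),\qquad \ep/\delta\to\infty\ \ (\text{Regime 3}).
\]

The closest earlier work is that of Hong, Li and Li \cite{HLL}, which builds on the averaging principle of \cite{RSX} and on the central limit theorem and large deviation principle (LDP) of \cite{HLLS}. They prove the MDP in Regimes 1 and 2 when $K=0$, the two noises are independent, only the law of $X^\delta$ enters, $\sigma$ does not depend on $y$, and the coefficients have two bounded derivatives. In Regime 2 they also need $\sigma\sigma^*$ to be uniformly elliptic. They leave open Regime 3, dependence on the law of $Y^\delta$, and the term $K$. For systems involving the fast law, averaging and normal deviations are studied in \cite{LX,HLX,AO}. An LDP is proved in \cite{HHLY}, for locally Lipschitz coefficients and a monotone fast equation that does not depend on the slow state. We know of no MDP for the slow component of such systems.

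We study deviations of order $\lambda=\lambda(\delta)$ in the whole range
\begin{equation}\label{scale}
\lambda\to0,\qquad a:=\lambda^2/\eta^2\to\infty,\qquad\text{where }\eta:=\sqrt{\ep+\delta}.
\end{equation}
Our results are the following.
\begin{enumerate}
\item For Lipschitz coefficients, $(X^\delta-\EE X^\delta)/\lambda$ satisfies an LDP along subsequences, and we give a necessary and sufficient condition for the full LDP (Theorem \ref{T1}). The interaction through the fast law need not be weak, and no averaged equation need exist.
\item If only the slow law enters, or if the fast interaction is monotone, the mean can be replaced by the averaged path and the rate function is explicit in all three regimes (Theorem \ref{T2}). This contains both main theorems of \cite{HLL}, without their smoothness condition beyond $C^1$ and without ellipticity.
\item A kink in the interaction kernel can make the rate function non-quadratic, and a Lipschitz kernel can destroy the MDP. In general, neither the centering at the mean nor the boundedness of $g$ can be dispensed with (Subsection \ref{ssex}).
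\end{enumerate}
When $K\ne0$ we need $\sqrt\delta\log(1/\ep)\to0$, which is a restriction only in Regime 1. When $K=0$ no relation between $\ep$ and $\delta$ is needed.

The proof does not use controls, occupation measures or derivatives on Wasserstein space. We regard $\mu^\delta_t$ as a given time-dependent coefficient, as in \cite{DST} and in the non-autonomous approximation of \cite{HLX}. We freeze the slow variable as in Khasminskii's scheme \cite{Kh}, but on steps of length about $\ep$, and combine this with a corrector that is Lipschitz in $y$ and log-Lipschitz in $x$. This writes $X^\delta$ as the solution of a Lipschitz integral equation driven by a martingale, up to an exponentially negligible error. The martingale is treated by Puhalskii's method of stochastic exponentials \cite{P}. Its combination with a Lipschitz corrector was used for homogeneous Markov chains by Delyon, Juditsky and Liptser \cite{DJL}.

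Section 2 contains the assumptions and the main results. Section 3 constructs the corrector and proves the a priori estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5. The appendix contains a differentiability lemma and the examples. The letters $C,c$ denote positive constants that do not depend on $\delta$; subscripts indicate dependence on further parameters. We always take $\delta$ small, and often omit it from the notation.

\section{Definitions and main results}

\subsection{Definitions and main assumptions}
Let $\mathcal P_2$ be the space of probability measures on $\RR^n\times\RR^m$ with finite second moment, and let $\WW_p$ be the $L^p$-Wasserstein distance. We write $\|\cdot\|$ for the Hilbert--Schmidt norm, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|_\infty$ for the supremum norm on $[0,T]$, and $\mathcal C=C([0,T];\RR^n)$.

\begin{definition}
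A family $Z^\delta$ satisfies the LDP in $\mathcal C$ with speed $1/a$ and rate function $I$ if $I:\mathcal C\to[0,\infty]$ is lower semicontinuous and, for every Borel set $A$,
\[
-\inf_{A^\circ}I\le\liminf_{\delta\to0}a^{-1}\log\PP(Z^\delta\in A)\le\limsup_{\delta\to0}a^{-1}\log\PP(Z^\delta\in A)\le-\inf_{\bar A}I.
\]
The rate function is good if its level sets are compact. Events $A_\delta$ hold \emph{with overwhelming probability} (w.o.p.) if $a^{-1}\log\PP(A_\delta^c)\to-\infty$.
\end{definition}

We make the following assumptions.
\begin{enumerate}
\item[(H1)] The maps $b,K,\sigma,f,g$ are Lipschitz on $\RR^n\times(\mathcal P_2,\WW_2)\times\RR^m$.
\item[(H2)] There are $C,\kappa>0$ such that, for every $x$ and every continuous $\varpi:[0,\infty)\to\mathcal P_2$, the solutions of
\begin{equation}\label{frozen}
dU_t=f(x,\varpi_t,U_t)\,dt+g(x,\varpi_t,U_t)\,dW_t,\qquad U_0=y,
\end{equation}
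satisfy $\WW_1(\mathcal L_{U^y_t},\mathcal L_{U^{y'}_t})\le Ce^{-\kappa t}|y-y'|$.
\item[(H3)] The map $g$ is bounded, and there are $\kappa_1>\kappa_2\ge0$ such that
\[
2\langle f(x,\mu,y),y\rangle\le-\kappa_1|y|^2+\kappa_2\,\mu(|y|^2)+C\big(1+|x|^2+\mu(|x|^2)\big).
\]
\end{enumerate}
By (H1), system \eqref{sys} has a unique strong solution, with moments of all orders. For a constant path $\varpi\equiv\mu$ we call \eqref{frozen} the frozen equation and denote its semigroup by $\bar P^{x,\mu}_t$. By (H3) and (H2) it has a unique invariant measure $\nu^{x,\mu}$, and
\begin{equation}\label{numom}
\nu^{x,\mu}(|y|^4)^{1/4}\le C\big(1+|x|+\mu(|\cdot|^2)^{1/2}\big).
\end{equation}
We put $\bar b(x,\mu)=\int b(x,\mu,y)\,\nu^{x,\mu}(dy)$.
\begin{enumerate}
\item[(H4)] Either $K=0$, or all of the following hold: $K,f,g$ depend on $\mu$ only through its first marginal; $\int K(x,\mu,y)\,\nu^{x,\mu}(dy)=0$ for all $(x,\mu)$; and $\sqrt\delta\log(1/\ep)\to0$.
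\end{enumerate}
The last assumption is used only in Theorem \ref{T2}.
\begin{enumerate}
\item[(H5)] Either (a) all coefficients depend on $\mu$ only through its first marginal, or (b) there is $\kappa_0>0$ such that, for all square integrable pairs $(\xi,\upsilon)$ and $(\xi',\upsilon')$ with laws $\mu$ and $\mu'$,
\begin{multline*}
\EE\big[2\langle f(\xi,\mu,\upsilon)-f(\xi',\mu',\upsilon'),\upsilon-\upsilon'\rangle+\|g(\xi,\mu,\upsilon)-g(\xi',\mu',\upsilon')\|^2\big]\\
\le-\kappa_0\EE|\upsilon-\upsilon'|^2+C\,\EE|\xi-\xi'|^2 .
\end{multline*}
\end{enumerate}

\begin{remark}\label{rem1}
(i) By synchronous coupling, (H2) holds if, for all $x$ and $\mu$,
\[
2\langle f(x,\mu,y)-f(x,\mu,y'),y-y'\rangle+\|g(x,\mu,y)-g(x,\mu,y')\|^2\le-2\kappa|y-y'|^2.
\]
Thus conditions (A1) and (A3) of \cite{HLL} imply (H1)--(H5) with $K=0$. If $g$ is constant and $gg^*=\mathrm{Id}$, the inequality is needed only for large $|y-y'|$. This follows from Eberle's reflection coupling \cite{E}, which uses the drift only through a one-sided bound and is unaffected by time dependence.

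(ii) In (H2) the measure path is an external input, so (H2) says nothing about ergodicity of the nonlinear fast equation. For instance, adding to $f$ an arbitrary bounded Lipschitz function of $\mu$ preserves (H1)--(H3).
\end{remark}

\subsection{The decoupled equation and the skeleton equation}
For $x\in\RR^n$ and a continuous path $\varpi$ in $\mathcal P_2$, let $Y^{x,\varpi}_{s,t}(y)$, $t\ge s$, be the solution of
\begin{equation}\label{dec}
dU_t=\ep^{-1}f(x,\varpi_t,U_t)\,dt+\ep^{-1/2}g(x,\varpi_t,U_t)\,dW_t,\qquad U_s=y,
\end{equation}
and let $P^{x,\varpi}_{s,t}$ be its transition operator. We omit $\varpi$ when $\varpi_t=\mu^\delta_t$, and write $Y^x_t=Y^x_{0,t}(y_0)$. The effective drift is
\[
\hat b(t,x)=\EE\,b(x,\mu^\delta_t,Y^x_t).
\]
It depends on $\delta$, and we shall see that it is Lipschitz in $x$ uniformly in $t$ and $\delta$. Our criterion involves two deterministic quantities:
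\begin{equation}\label{BV}
B_\delta(t,z)=\frac{\hat b(t,\EE X^\delta_t+\lambda z)-\hat b(t,\EE X^\delta_t)}{\lambda},\qquad
V_\delta(t)=\frac1{\ep+\delta}\Cov\Big(X^\delta_t-\int_0^t\hat b(s,X^\delta_s)\,ds\Big).
\end{equation}

\begin{definition}
A pair $(B,Q)$ is \emph{admissible} if $B:[0,T]\times\RR^n\to\RR^n$ is measurable, Lipschitz in $z$ uniformly in $t$, and vanishes at $z=0$, and $Q$ is a bounded measurable path of nonnegative definite $n\times n$ matrices. We write $(B_\delta,V_\delta)\to(B,Q)$ if, for all $t$ and $z$,
\[
\int_0^tB_\delta(s,z)\,ds\to\int_0^tB(s,z)\,ds,\qquad V_\delta(t)\to\int_0^tQ_s\,ds .
\]
\end{definition}

For $h\in L^2=L^2([0,T];\RR^n)$, let $\varphi^{B,Q,h}$ solve the skeleton equation
\[
\dot\varphi_t=B(t,\varphi_t)+Q_t^{1/2}h_t,\qquad\varphi_0=0,
\]
and set $I_{B,Q}(\varphi)=\inf\{\frac12\int_0^T|h_t|^2dt:\varphi=\varphi^{B,Q,h}\}$. Denoting by $Q_t^{-1/2}$ the pseudo-inverse of $Q_t^{1/2}$, we have
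\begin{equation}\label{rate}
I_{B,Q}(\varphi)=\frac12\int_0^T\big|Q_t^{-1/2}\big(\dot\varphi_t-B(t,\varphi_t)\big)\big|^2dt
\end{equation}
if $\varphi$ is absolutely continuous, $\varphi_0=0$, and $\dot\varphi_t-B(t,\varphi_t)$ lies in the range of $Q_t$ for a.e.\ $t$. Otherwise $I_{B,Q}(\varphi)=\infty$. A finite infimum is attained.

\subsection{Main results}

\begin{theorem}\label{T1}
Assume {\rm(H1)--(H4)} and \eqref{scale}, and let $Z^\delta=(X^\delta-\EE X^\delta)/\lambda$.
\begin{enumerate}
\item[(i)] Every sequence $\delta_j\to0$ has a subsequence along which $(B_\delta,V_\delta)$ converges to an admissible pair.
\item[(ii)] Along any sequence on which $(B_\delta,V_\delta)\to(B,Q)$, the process $Z^\delta$ satisfies the LDP in $\mathcal C$ with speed $(\ep+\delta)/\lambda^2$ and good rate function $I_{B,Q}$.
\item[(iii)] The whole family $Z^\delta$ satisfies an LDP with this speed if and only if $V_\delta(t)$ converges for every $t$, say to $\int_0^tQ_s\,ds$, and $\varphi^{B_\delta,Q,h}$ converges in $\mathcal C$ for every $h\in L^2$. If $Q_t$ is invertible for a.e.\ $t$, the second condition is equivalent to the convergence of $\int_0^tB_\delta(s,z)\,ds$ for all $t$ and $z$.
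\end{enumerate}
\end{theorem}

We turn to deviations from the averaged equation. Under (H5) there is, for each $x$, a unique square integrable law $\bar\nu^x$ with $\bar\nu^x=\nu^{x,\Pi(x)}$, where $\Pi(x)=\delta_x\otimes\bar\nu^x$ (see Section 5). The averaged path and law are defined by
\[
\dot{\bar X}_t=\bar b(\bar X_t,\bar\mu_t),\qquad \bar\mu_t=\Pi(\bar X_t),\qquad \bar X_0=x_0 .
\]
For $\theta\in[0,1]$ put $F_\theta=\sqrt\theta\,b+\sqrt{1-\theta}\,K$ and
\begin{equation}\label{GK}
Q_\theta(x,\mu)=\lim_{L\to\infty}\frac1L\Cov\Big(\int_0^LF_\theta(x,\mu,U_s)\,ds+\sqrt{1-\theta}\int_0^L\sigma(x,\mu,U_s)\,dW_s\Big),
\end{equation}
where $U$ is the stationary solution of the frozen equation. The limit exists. Suppose that the function
\begin{equation}\label{Psi}
\Psi(x,\mu,y)=\int_0^\infty\big[\bar P^{x,\mu}_sF_\theta(x,\mu,\cdot)(y)-\sqrt\theta\,\bar b(x,\mu)\big]ds
\end{equation}
is $C^2$ in $y$, which we do not assume in the theorem. Then
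\begin{equation}\label{Qexp}
Q_\theta(x,\mu)=\int\big(\sqrt{1-\theta}\,\sigma+\partial_y\Psi\,g\big)\big(\sqrt{1-\theta}\,\sigma+\partial_y\Psi\,g\big)^*(x,\mu,y)\,\nu^{x,\mu}(dy).
\end{equation}

\begin{theorem}\label{T2}
Assume {\rm(H1)--(H5)}, \eqref{scale}, and $\ep/(\ep+\delta)\to\theta\in[0,1]$. Let
\[
\bar Z^\delta=\frac{X^\delta-\bar X}\lambda,\qquad \bar Q_t=Q_\theta(\bar X_t,\bar\mu_t),\qquad
\bar B_\delta(t,z)=\frac{\bar b(\bar X_t+\lambda z,\bar\mu_t)-\bar b(\bar X_t,\bar\mu_t)}\lambda .
\]
\begin{enumerate}
\item[(i)] The family $\bar Z^\delta$ satisfies an LDP in $\mathcal C$ with speed $(\ep+\delta)/\lambda^2$ if and only if $\varphi^{\bar B_\delta,\bar Q,h}$ converges in $\mathcal C$ for every $h\in L^2$. If $\bar Q_t$ is invertible for a.e.\ $t$, this holds if and only if $\int_0^t\bar B_\delta(s,z)\,ds$ converges for all $t$ and $z$.
\item[(ii)] Suppose that, for a.e.\ $t$, the map $\bar b(\cdot,\bar\mu_t)$ has a one-sided derivative $B(t,z)$ at $\bar X_t$ in every direction $z$. Then the LDP holds with good rate function $I_{B,\bar Q}$. This is the case, with $B(t,z)=\partial_x\bar b(\bar X_t,\bar\mu_t)z$, whenever $b,f,g$ are $C^1$ in $(x,y)$ for each fixed $\mu$.
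\end{enumerate}
\end{theorem}

\begin{remark}
(i) Under conditions (A1)--(A3) of \cite{HLL} we have $\Psi=\sqrt\theta\,\Phi$, where $\Phi$ solves their Poisson equation and is $C^2$ in $y$ by \cite[Proposition 4.1]{RSX}. Hence
\[
Q_\theta=(1-\theta)\,\sigma\sigma^*+\theta\int(\partial_y\Phi\,g)(\partial_y\Phi\,g)^*\,d\nu^{x,\mu}.
\]
The values $\theta=0$ and $\theta=\gamma/(1+\gamma)$ give their two theorems, after multiplying the speed by a constant. The value $\theta=1$ is Regime 3. There the speed is $\ep/\lambda^2$ and only the fast noise contributes.

(ii) The change of speed in Regime 3 is necessary. Let $\theta=1$, let $\bar Q$ be nonzero on a set of positive measure, and let $\sqrt\delta\ll\lambda\ll1$. Choose $\lambda'\ge\lambda$ satisfying \eqref{scale} and $\lambda'^2/\eta^2\ll\lambda^2/\delta$. For each $R$, Theorem \ref{T1} and \eqref{close} below give, along a subsequence,
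\[
\PP(\|X^\delta-\bar X\|_\infty>R\lambda)\ge\PP(\|X^\delta-\bar X\|_\infty>R\lambda')\ge e^{-C_R\lambda'^2/\eta^2}.
\]
So no LDP with speed $\delta/\lambda^2$ and a good rate function can hold.

(iii) The derivative in Theorem \ref{T2}(ii) is taken with both marginals of the law held fixed. The response of the self-consistent equilibrium $\bar\nu^x$ to a change of $x$ does not enter.
\end{remark}

\section{Preliminaries}

In Sections 3 and 4 we assume (H1)--(H4) and \eqref{scale}. Put
\[
N=\lfloor T/\ep\rfloor,\quad \tau=T/N\in[\ep,2\ep],\quad t_k=k\tau,\quad J_k=[t_k,t_{k+1}],\quad \Delta=\eta\sqrt\tau,
\]
and let $\EE_k$ be the conditional expectation given $\mathcal F_{t_k}$. Let $\rho=0$ if $K=0$, and $\rho=\sqrt{\delta/\ep}$ otherwise. Set $F=b+\rho K$. Then
\begin{equation}\label{sizes}
(1+\rho)\tau+\sqrt{\delta\tau}\le C\Delta,\qquad \Delta^2/\tau=\eta^2,\qquad a\tau\le2\lambda^2 .
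\end{equation}

\subsection{The corrector}
Let $U$ and $U'$ solve \eqref{dec} on $[s,s']$, where $s'-s\le L\ep$, with adapted inputs $x_r,x'_r$ in place of $x$ and with measure paths $\varpi,\varpi'$. A time change, the Burkholder--Davis--Gundy inequality and Gronwall's lemma give, for $p=2,4$,
\begin{multline}\label{stab}
\EE\Big[\sup_{[s,s']}|U-U'|^p\Big|\mathcal F_s\Big]\le C_L|U_s-U'_s|^p\\
+\frac{C_L}\ep\,\EE\Big[\int_s^{s'}\big(|x_r-x'_r|+\WW_2(\varpi_r,\varpi'_r)\big)^pdr\Big|\mathcal F_s\Big].
\end{multline}
Condition (H2) reads $\Lip(P^{x,\varpi}_{s,t}\phi)\le Ce^{-\kappa(t-s)/\ep}\Lip\phi$.

\begin{lemma}\label{Lpert}
If $\Lip\phi\le1$, then for all $s\le t$ and $y$,
\[
|P^{x,\varpi}_{s,t}\phi(y)-P^{x',\varpi'}_{s,t}\phi(y)|\le C|x-x'|+C\Big(\frac1\ep\int_s^te^{-\kappa(t-r)/\ep}\,\WW_2(\varpi_r,\varpi'_r)^2dr\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $P$ and $P'$ for the two families, and let $r_j=(t-j\ep)\vee s$. Then
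\[
P_{s,t}-P'_{s,t}=\sum_{j\ge0}P'_{s,r_{j+1}}\big(P_{r_{j+1},r_j}-P'_{r_{j+1},r_j}\big)P_{r_j,t}.
\]
By (H2) and \eqref{stab}, the $j$-th term applied to $\phi$ is bounded by
\[
Ce^{-\kappa j}\Big(|x-x'|+\Big(\frac1\ep\int_{r_{j+1}}^{r_j}\WW_2(\varpi_r,\varpi_r')^2dr\Big)^{1/2}\Big).
\]
Sum over $j$ and use the Cauchy--Schwarz inequality.
\end{proof}

In particular, $\hat b(t,\cdot)$ and $\hat K(t,x):=\EE K(x,\mu_t,Y^x_t)$ are uniformly Lipschitz in $x$. Taking constant paths and letting $t\to\infty$ gives
\begin{equation}\label{nulip}
\WW_1(\nu^{x,\mu},\nu^{x',\mu'})\le C\big(|x-x'|+\WW_2(\mu,\mu')\big),
\end{equation}
so $\bar b$ is Lipschitz. If $f$ and $g$ depend only on the first marginal, then in all these estimates $\WW_2$ may be replaced by the distance between the first marginals.

Set
\[
\mm(t)=1+\sup_{s\le t}\|X_s\|_4,\qquad \mm=\mm(T)<\infty,\qquad w(x,y)=\mm+|x|+|y|.
\]
By It\^o's formula and (H3), $\ep\frac d{dt}\EE|Y_t|^2\le-(\kappa_1-\kappa_2)\EE|Y_t|^2+C\mm(t)^2$. Thus $\mu_t(|y|^2)\le C\mm(t)^2$. Using this bound and applying It\^o's formula to fourth powers, we get
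\begin{equation}\label{Ymom}
\|Y_t\|_4\le C\mm(t),\qquad \|Y^x_t\|_4+|\hat b(t,x)|\le C(\mm(t)+|x|).
\end{equation}
With $\hat F=\hat b+\rho\hat K$, define the corrector
\[
u(t,x,y)=\int_t^T\big[P^x_{t,s}F(x,\mu_s,\cdot)(y)-\hat F(s,x)\big]ds .
\]

\begin{lemma}\label{Lcor}
We have $|u(t,x,y)|\le C\Delta\,w(x,y)$ and $|u(t,x,y)-u(t,x,y')|\le C\Delta|y-y'|$. Moreover, for every $\Lambda\ge1$,
\[
|u(t,x,y)-u(t,x',y)|\le C(1+\rho)\tau\Big[\Lambda|x-x'|+e^{-\kappa\Lambda}\big(w(x,y)+w(x',y)\big)\Big].
\]
\end{lemma}

\begin{proof}
The integrand is Lipschitz in $y$ with constant $C(1+\rho)e^{-\kappa(s-t)/\ep}$, and it has mean zero when $y$ is replaced by $Y^x_t$. By \eqref{Ymom} it is therefore bounded by $C(1+\rho)e^{-\kappa(s-t)/\ep}w(x,y)$. Together with \eqref{sizes} this gives the first two claims. By Lemma \ref{Lpert}, the integrand is also Lipschitz in $x$ with constant $C(1+\rho)$. Use this for $s\le t+\Lambda\ep$, and the exponential bound for larger $s$.
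\end{proof}

\subsection{A priori estimates}
For fixed $(x,y)$, let $U_s=Y^x_{t_k,s}(y)$ and define
\begin{multline}\label{dk}
d_k(x,y)=\int_{J_k}\big[F(x,\mu_s,U_s)-\hat F(s,x)\big]ds+u(t_{k+1},x,U_{t_{k+1}})-u(t_k,x,y)\\
+\sqrt\delta\int_{J_k}\sigma(x,\mu_s,U_s)\,dW_s .
\end{multline}
This variable is independent of $\mathcal F_{t_k}$, and it is centered by the Markov property. Put
\[
q_k(x,y)=\Delta^{-2}\,\EE\big[d_k(x,y)d_k(x,y)^*\big].
\]
Lemma \ref{Lcor}, \eqref{sizes} and \eqref{stab} give $\|d_k(x,y)\|_4\le C\Delta\,w(x,y)$ and, for every $\Lambda\ge1$,
\begin{equation}\label{dmod}
\|d_k(x,y)-d_k(x',y')\|_2\le C\Delta\Big[|y-y'|+\Lambda|x-x'|+e^{-\kappa\Lambda}\big(w(x,y)+w(x',y')\big)\Big].
\end{equation}

Write $X_k=X_{t_k}$, $Y_k=Y_{t_k}$, $w_k=w(X_k,Y_k)$ and $d_k=d_k(X_k,Y_k)$. On $J_k$ let $\tilde Y_s=Y^{X_k}_{t_k,s}(Y_k)$, and put
\[
A_k=\sup_{s\in J_k}|X_s-X_{t_k}|,\qquad D_k=\sup_{s\in J_k}|Y_s-\tilde Y_s|,\qquad A_N=D_N=0 .
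\]
In the time scale $t/\ep$, each $J_k$ has length at most $2$ and the coefficients of \eqref{sys} are bounded by $Cw$. Standard moment bounds, then \eqref{sizes} and \eqref{stab}, give
\begin{equation}\label{onestep}
\EE_k\sup_{s\in J_k}w(X_s,Y_s)^4\le Cw_k^4,\qquad \EE_k(A_k+D_k)^4\le C\Delta^4w_k^4,\qquad \|w_k\|_4\le C\mm .
\end{equation}
We define a martingale $M$ and a remainder $\mathcal R$ by
\begin{equation}\label{decomp}
M_t=\sum_{k<\lfloor t/\tau\rfloor}d_k,\qquad X_t=x_0+\int_0^t\hat b(s,X_s)\,ds+M_t+\mathcal R_t .
\end{equation}
Let $G$ be the continuous martingale with $G_0=0$ and
\[
dG_s=\sqrt\delta\,\big[\sigma(X_s,\mu_s,Y_s)-\sigma(X_k,\mu_s,\tilde Y_s)\big]dW_s\qquad\text{on }J_k.
\]

\begin{lemma}\label{Lrem}
There is a deterministic $\beta=o(\eta)$ such that
\[
\|\mathcal R\|_\infty\le C\max_{k\le N}(\Delta w_k+A_k)+C\Delta\sum_{k\le N}D_k+C\beta\tau\sum_{k\le N}\big(\Delta^{-1}A_k+w_k\big)+\|G\|_\infty .
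\]
\end{lemma}

\begin{proof}
We first show that, if $K\neq0$,
\begin{equation}\label{Khat}
|\hat K(t,x)|\le C(\mm+|x|)\big(e^{-\kappa t/\ep}+\Delta\big).
\end{equation}
Replace the path $(\mu_r)_{r\le t}$ in the definition of $\hat K(t,x)$ by the constant $\mu_t$. By (H4), (H2) and \eqref{numom}, the resulting quantity is at most $C(\mm+|x|)e^{-\kappa t/\ep}$. By \eqref{onestep}, $\|X_r-X_t\|_2\le C\mm\Delta(1+|t-r|/\ep)$. Lemma \ref{Lpert}, used with first marginals, shows that the replacement costs at most $C\mm\Delta$. This proves \eqref{Khat}.

Let $u_k=u(t_k,X_k,Y_k)$. Subtracting \eqref{dk} from the equation for $X$ gives
\[
\mathcal R_{t_j}=u_0-u_j+G_{t_j}+\sum_{k<j}e_k,
\]
where
\begin{align*}
e_k={}&\int_{J_k}\big[F(X_s,\mu_s,Y_s)-F(X_k,\mu_s,\tilde Y_s)\big]ds+\int_{J_k}\big[\hat b(s,X_k)-\hat b(s,X_s)+\rho\hat K(s,X_k)\big]ds\\
&+u(t_{k+1},X_{k+1},Y_{k+1})-u(t_{k+1},X_k,\tilde Y_{t_{k+1}}).
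\end{align*}
Take $\Lambda=\kappa^{-1}\log(1/\Delta)$ in Lemma \ref{Lcor}. With \eqref{Khat} we obtain
\[
|e_k|\le C\Delta D_k+C(1+\rho)\tau\Lambda\,(A_k+\Delta w_k+\Delta w_{k+1})+C\rho\,w_k\int_{J_k}e^{-\kappa s/\ep}ds .
\]
The last terms sum to at most $C\Delta\max_kw_k$. For $t\in[t_k,t_{k+1})$ we have $|\mathcal R_t-\mathcal R_{t_k}|\le C(A_k+\tau w_k)$. The claimed bound follows with $\beta=(1+\rho)\Delta\Lambda$. Since $\Delta\ge\ep$,
\[
\beta/\eta\le C\big(\sqrt\ep+\sqrt\delta\,\one_{K\ne0}\big)\log(1/\ep)\to0.\qedhere
\]
\end{proof}

Let $\hat X$ be the solution of $\dot{\hat X}_t=\hat b(t,\hat X_t)$, $\hat X_0=x_0$, and put
\[
S(t)=\tau\sum_{k<\lfloor t/\tau\rfloor}q_k(X_k,Y_k).
\]

\begin{proposition}\label{Pap}
We have $\mm\le C$ and $\EE\|X-\hat X\|_\infty^4\le C\eta^4$. Moreover, $V_\delta(t)-\EE S(t)\to0$ uniformly in $t$.
\end{proposition}

\begin{proof}
By \eqref{onestep}, the $L^4$ norms of the four terms in Lemma \ref{Lrem} are at most $C\Delta N^{1/4}\mm$, $C\eta^2\mm$, $C\beta\mm$ and $C\sqrt\delta\,\Delta\mm$. Hence $\|\mathcal R\|_\infty$ has $L^4$ norm $o(\eta)\mm$. By Burkholder's inequality, $\|M\|_\infty$ has $L^4$ norm at most $C\Delta\sqrt N\,\mm\le C\eta\mm$. So \eqref{decomp} and \eqref{Ymom} give
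\[
\mm(t)\le C+C\int_0^t\mm(s)\,ds+C\eta\mm .
\]
Thus $\mm\le C(1+\eta\mm)$, and $\mm\le C$ for small $\delta$. The second claim follows from $\|X-\hat X\|_\infty\le C(\|M\|_\infty+\|\mathcal R\|_\infty)$. The third follows from $\EE[M_tM_t^*]=\eta^2\EE S(t)$ and $\sup_t\|\mathcal R_t\|_2=o(\eta)$.
\end{proof}

We record three consequences. First, $\hat X$ is bounded and Lipschitz, uniformly in $\delta$. Second, $\|q_k(x,y)\|\le C(1+|x|+|y|)^2$. Third, by \eqref{dmod}, on every bounded set the functions $q_k$ are equicontinuous in $(x,y)$ and Lipschitz in $y$, uniformly in $k$ and $\delta$.

\section{Proof of Theorem \ref{T1}}

\subsection{Localization and the remainder}
Let $\pi$ be the projection onto the closed centered ball of radius $1+\sup_\delta\|\hat X\|_\infty$. The \emph{localized system} is obtained from \eqref{sys} by replacing $x$ with $\pi(x)$ in all coefficients, while keeping the original law $\mu_t$. By pathwise uniqueness, its solution equals that of \eqref{sys} as long as its slow component stays in the ball.

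Until further notice, $(X,Y)$ is the solution of the localized system, $X_k=\pi(X_{t_k})$ and $w_k=1+|Y_k|$. The estimates \eqref{onestep}, the decomposition \eqref{decomp} with $\hat b(s,\pi(X_s))$, and Lemma \ref{Lrem} remain valid with the same proofs, since $\pi$ is a contraction and $\mm\le C$. Put
\[
\widehat D_k=D_k+\sup_{s\in J_k}|\pi(X_s)-X_k|\qquad(k<N).
\]
Then
\begin{equation}\label{Dhat}
\EE_k\widehat D_k^2\le C\Delta^2w_k^2,\qquad \operatorname{tr}\langle G\rangle_T\le C\delta\tau\sum_k\widehat D_k^2 .
\end{equation}

We next dominate all one-step quantities by a single sub-Gaussian variable. For $s\in J_k$ let
\[
\Sigma_s=\tau^{-1/2}\int_{t_k}^s\sigma(\pi(X_r),\mu_r,Y_r)\,dW_r,\qquad
\mathcal E_k=\max_{i,\pm}\sup_{s\in J_k}\big(\pm\Sigma^i_s-\tfrac12\langle\Sigma^i\rangle_s\big).
\]
The exponential martingale inequality gives $\PP(\mathcal E_k>r\,|\,\mathcal F_{t_k})\le2ne^{-r}$. Define $\zeta_N=1$ and, for $k<N$,
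\[
\zeta_k=1+\mathcal E_k^{1/2}+\sup_{s\in J_k}\Big|\frac1{\sqrt\ep}\int_{t_k}^sg(\pi(X_r),\mu_r,Y_r)\,dW_r\Big|+\sup_{s\in J_k}\Big|\frac1{\sqrt\ep}\int_{t_k}^sg(X_k,\mu_r,\tilde Y_r)\,dW_r\Big| .
\]
Since $g$ is bounded,
\begin{equation}\label{subg}
\EE_k\,e^{c\zeta_k^2}\le C .
\end{equation}
Let $y_s$ be the $\mathcal F_{t_k}$-measurable solution of $\ep\dot y_s=f(X_k,\mu_s,y_s)$ on $J_k$ that starts from $Y_k$. By (H3), $|y_s|\le e^{-\kappa_1(s-t_k)/(2\ep)}|Y_k|+C$. By Gronwall's lemma,
\begin{equation}\label{ode}
|Y_s-y_s|+|\tilde Y_s-y_s|\le C\zeta_k\qquad(s\in J_k).
\end{equation}
It follows that $|\Sigma_s|\le C(w_k+\zeta_k)^2$ and, with $\varrho=e^{-\kappa_1/2}<1$,
\begin{equation}\label{pathw}
\widehat D_k\le C\zeta_k,\qquad A_k\le C\Delta(w_k+\zeta_k)^2,\qquad |Y_{k+1}|\le\varrho|Y_k|+C\zeta_k .
\end{equation}

\begin{lemma}\label{Lgood}
Let $r_*=\lambda^{3/2}/\Delta$ and $\alpha>0$. There are constants $C_0$ and $R(\alpha)$ such that the following hold w.o.p.:
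\begin{enumerate}
\item[(a)] $\tau\sum_k(w_k^2+\zeta_k^2)\le C_0$;
\item[(b)] $\tau\sum_kw_k^2\one_{\{w_k>R\}}\le\alpha$ for $R\ge R(\alpha)$;
\item[(c)] $\max_k(w_k+\zeta_k)^2\le r_*$;
\item[(d)] $\sum_k(\widehat D_k+\widehat D_k^2)\le C\Delta/\tau+r_*$;
\item[(e)] $\|\mathcal R\|_\infty\le\alpha\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $N/a\to\infty$, $r_*/a\ge(2\lambda)^{-1/2}\to\infty$ and $r_*\ge c\ep^{-1/4}\gg\log N$. So events of probability at most $Ce^{-cN}$ or $CNe^{-cr_*}$ may be discarded. For convex increasing $\psi\ge0$, the last bound in \eqref{pathw} gives
\begin{equation}\label{convex}
\psi(|Y_{k+1}|)\le\varrho\,\psi(|Y_k|)+(1-\varrho)\psi(C\zeta_k),
\end{equation}
and therefore $\sum_k\psi(|Y_k|)\le C\psi(|y_0|)+\sum_k\psi(C\zeta_k)$.

(a) By \eqref{subg} and Chebyshev's inequality, $\sum_k\zeta_k^2\le CN$ outside an event of probability $e^{-N}$. Take $\psi(r)=r^2$.

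(b) Take $\psi(r)=(r-R)_+^2$. By \eqref{subg}, $\EE_k\exp(c\psi(C\zeta_k))\le1+o_R(1)$, where $o_R(1)$ is deterministic and tends to $0$ as $R\to\infty$, uniformly in $k$ and $\delta$. Hence, for any $\alpha'>0$,
\[
\PP\Big(\tau\sum_k\psi(C\zeta_k)>\alpha'\Big)\le\exp\big(-c\alpha'/\tau+o_R(1)(N+1)\big),
\]
which is at most $e^{-c_{\alpha'}N}$ for large $R$. Now use $w_k^2\one_{\{w_k>2R+2\}}\le4\psi(|Y_k|)$.

(c) Taking $\psi(r)=e^{cr^2}$ in \eqref{convex}, with $c$ small, shows that $\EE e^{c|Y_k|^2}\le C$. Apply a union bound.

(d) By $e^x-1\le xe^x$, the Cauchy--Schwarz inequality and \eqref{Dhat}, \eqref{subg}, \eqref{pathw},
\[
\EE_k\exp\big(c(\widehat D_k+\widehat D_k^2)\big)\le1+C(\EE_k\widehat D_k^2)^{1/2}\le e^{C\Delta w_k}.
\]
Thus $\exp\sum_k[c(\widehat D_k+\widehat D_k^2)-C\Delta w_k]$ has mean at most one. Apply Chebyshev's inequality and (a).

(e) On the events (a), (c) and (d), the first three terms in Lemma \ref{Lrem} sum to at most $C(\lambda^{3/2}+\eta^2+\beta)=o(\lambda)$. On the same events,
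\[
\operatorname{tr}\langle G\rangle_T\le C\delta(\Delta+\lambda^{3/2})=:\omega=o(\eta^2).
\]
Finally, $\PP(\|G\|_\infty>\alpha\lambda/2,\ \operatorname{tr}\langle G\rangle_T\le\omega)\le2n\exp(-\alpha^2\lambda^2/(8n\omega))$, and $\lambda^2/\omega\gg a$.
\end{proof}

\subsection{Cumulants of the martingale}
Let $H_k(v)=\log\EE_k\exp(\langle v,d_k\rangle/\Delta)$.

\begin{lemma}\label{Lcum}
For $|v|\le c$ we have $0\le H_k(v)\le C|v|^2w_k^2$. On $\{w_k\le R\}$ we also have
\[
\big|H_k(v)-\tfrac12v^*q_k(X_k,Y_k)v\big|\le C_R|v|^3 .
\]
\end{lemma}

\begin{proof}
Write $d_k/\Delta=\xi'+\xi''$, where $\xi''$ comes from the stochastic integral in \eqref{dk}. Both parts are conditionally centered.

Replacing $\tilde Y_s$ by $y_s$ in $\xi'$ produces an $\mathcal F_{t_k}$-measurable variable. By \eqref{ode} and Lemma \ref{Lcor}, this changes $\xi'$ by at most $C\zeta_k$. As $\EE_k\xi'=0$, it follows that $|\xi'|\le C\zeta_k$. Hence $\EE_ke^{\langle v,\xi'\rangle}\le e^{C|v|^2}$ for $|v|\le1$.

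The variable $\xi''$ is the terminal value of a continuous martingale whose bracket has trace at most $C(w_k+\zeta_k)^2$. The exponential supermartingale, the Cauchy--Schwarz inequality and Jensen's inequality give, for small $|v|$,
\[
\EE_ke^{\langle v,\xi''\rangle}\le\big(\EE_ke^{C|v|^2(w_k^2+\zeta_k^2)}\big)^{1/2}\le e^{C|v|^2w_k^2}.
\]
The upper bound on $H_k$ follows by the Cauchy--Schwarz inequality, and the lower bound by Jensen's inequality. On $\{w_k\le R\}$ the upper bound yields $\EE_ke^{c|d_k|/\Delta}\le C_R$. The last claim then follows from Taylor's formula, after decreasing $c$.
\end{proof}

Let $\Omega_k=\{\tau\sum_{i\le k}w_i^2\le C_0\}\in\mathcal F_{t_k}$, and consider the stopped martingale
\[
\mathcal M_t=\lambda^{-1}\sum_{k<\lfloor t/\tau\rfloor}\one_{\Omega_k}d_k .
\]
By Lemma \ref{Lgood}(a), $\mathcal M=M/\lambda$ w.o.p. Fix $0=s_0<\dots<s_l\le T$ and $p_1,\dots,p_l\in\RR^n$, and set
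\[
\Xi=\sum_i\langle p_i,\mathcal M_{s_i}-\mathcal M_{s_{i-1}}\rangle,\qquad
H=\sum_i\ \sum_{\lfloor s_{i-1}/\tau\rfloor\le k<\lfloor s_i/\tau\rfloor}\one_{\Omega_k}H_k(\sqrt{a\tau}\,p_i).
\]
We have $a\Delta/\lambda=\sqrt{a\tau}\to0$. So Lemma \ref{Lcum} gives, for small $\delta$,
\begin{equation}\label{expo}
\EE e^{a\Xi-H}=1,\qquad 0\le H\le Ca\max_i|p_i|^2 .
\end{equation}
Applying Doob's inequality to each coordinate, we get $\PP(\|\mathcal M\|_\infty>r)\le2n\exp(-ar/\sqrt n+Ca)$. Take $r=\alpha/\lambda$. With Lemma \ref{Lgood}(e) and Gronwall's lemma this shows that, for every $\alpha>0$,
\begin{equation}\label{conc}
\|X-\hat X\|_\infty\le\alpha\qquad\text{w.o.p.}
\end{equation}
In particular, \emph{the localized and the original solutions coincide on $[0,T]$ w.o.p.}

\begin{lemma}\label{Lbr}
For every $t$ and $\alpha>0$, we have $\|S(t)-V_\delta(t)\|\le\alpha$ w.o.p.
\end{lemma}

\begin{proof}
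Let $\pi_R$ be the projection onto the centered ball of radius $R$ in $\RR^m$, and let $\phi_k(y)=q_k(\hat X_{t_k},\pi_Ry)$. These functions are bounded and Lipschitz, with constant $C_R$. Fix $R$ large. By Lemma \ref{Lgood}(b), \eqref{conc} and the equicontinuity of $q_k$,
\[
\tau\sum_k\|q_k(X_k,Y_k)-\phi_k(Y_k)\|\le\alpha\qquad\text{w.o.p.}
\]

Let $L\in\mathbb N$ and $j=k-L\ge0$. Compare $Y$ on $[t_j,t_k]$ with $Y^{\hat X_{t_j}}_{t_j,\cdot}(Y_j)$, using \eqref{stab} and \eqref{onestep}. Then move the initial point to $0$, using (H2). For Lipschitz $\phi$ this gives
\begin{equation}\label{block}
\Big|\EE_j\phi(Y_k)-P^{\hat X_{t_j}}_{t_j,t_k}\phi(0)\Big|\le\Lip(\phi)\Big[Ce^{-\kappa L}w_j+C_L\big(|X_j-\hat X_{t_j}|+\Delta w_j\big)\Big].
\end{equation}
Take $\phi=\phi_k$ and fix $L$ large. By Lemma \ref{Lgood}(a) and \eqref{conc}, the sum over $k$ of the right-hand side is at most $\alpha/\tau$ w.o.p.

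The sum of the variables $\phi_k(Y_k)-\EE_{k-L}\phi_k(Y_k)$ splits, according to the residue of $k$ modulo $L$, into $L$ martingales with bounded increments. By the Azuma--Hoeffding inequality it is at most $\alpha/\tau$ outside an event of probability $C_Le^{-c_{R,L,\alpha}N}$. The terms with $k<L$ contribute at most $C_RL\tau$ to $\tau\sum_k\phi_k(Y_k)$.

We have thus found bounded deterministic matrices $c_\delta$ such that $\|S(t)-c_\delta\|\le4\alpha$ w.o.p. The same then holds for the original system, where $S(t)$ is bounded in $L^2$ by Proposition \ref{Pap}. Taking expectations there gives $\limsup\|V_\delta(t)-c_\delta\|\le4\alpha$. Since $\alpha$ is arbitrary, the lemma follows.
\end{proof}

From now on $X$ is again the solution of \eqref{sys}. Put
\[
\mathcal N_t=\lambda^{-1}\Big(X_t-x_0-\int_0^t\hat b(s,X_s)\,ds\Big).
\]

\begin{proposition}\label{Pmart}
Along any sequence on which $V_\delta(t)\to\int_0^tQ_s\,ds$ for all $t$, with $Q$ bounded, the process $\mathcal N$ is exponentially tight in $\mathcal C$ and satisfies the LDP with speed $1/a$ and good rate function $I_{0,Q}$.
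\end{proposition}

\begin{proof}
By Lemma \ref{Lgood}(e) and \eqref{conc}, $\|\mathcal N-\mathcal M\|_\infty\le\alpha$ w.o.p.\ for every $\alpha>0$. Put
\[
\mathsf h=\frac12\sum_i\int_{s_{i-1}}^{s_i}p_i^*Q_sp_i\,ds .
\]
When all the events $\Omega_k$ occur, Lemma \ref{Lcum} gives
\[
\Big|\frac Ha-\frac12\sum_ip_i^*\big(S(s_i)-S(s_{i-1})\big)p_i\Big|\le C_{R,p}\sqrt{a\tau}+C_p\,\tau\sum_kw_k^2\one_{\{w_k>R\}}.
\]
By Lemmas \ref{Lgood} and \ref{Lbr}, the event $A=\{|H/a-\mathsf h|\le\alpha\}$ therefore holds w.o.p. By the Cauchy--Schwarz inequality and \eqref{expo} for $2p_i$, we have $a^{-1}\log\EE[e^{a\Xi}\one_{A^c}]\to-\infty$. Using \eqref{expo} again,
\[
\EE[e^{a\Xi}\one_A]\le e^{a(\mathsf h+\alpha)},\qquad 1\le e^{-a(\mathsf h-\alpha)}\EE e^{a\Xi}+\EE[e^{a\Xi}\one_{A^c}].
\]
Hence $a^{-1}\log\EE e^{a\Xi}\to\mathsf h$.

By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the finite-dimensional distributions of $\mathcal M$, and thus of $\mathcal N$, satisfy the same LDPs as those of the Gaussian process $a^{-1/2}\int_0^\cdot Q_s^{1/2}dW'_s$, where $W'$ is an $n$-dimensional Brownian motion. The same limit and Doob's inequality give
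\[
\limsup a^{-1}\log\PP\Big(\sup_{s\le t\le s+\ell}|\mathcal M_t-\mathcal M_s|>\alpha\Big)\le\inf_{r>0}\Big(-\frac{r\alpha}{\sqrt n}+Cr^2\ell\Big)=-\frac{c\alpha^2}\ell .
\]
Cover $[0,T]$ by finitely many intervals of length $\ell$, pass from $\mathcal M$ to $\mathcal N$, and let $\ell\to0$. This shows that $\mathcal N$ is exponentially tight in $\mathcal C$. An exponentially tight sequence with finite-dimensional LDPs satisfies an LDP in $\mathcal C$, whose good rate function is the supremum of the finite-dimensional ones \cite[Theorems 4.6.1 and 4.2.4]{DZ}. It is therefore the rate function of the Gaussian process, which is $I_{0,Q}$ by Schilder's theorem for Gaussian measures.
\end{proof}

\subsection{Proof of (i) and (ii)}
We have $B_\delta(t,0)=0$ and $\Lip B_\delta(t,\cdot)\le C$. Hence the functions $\int_0^tB_\delta(s,z)\,ds$ converge locally uniformly along a subsequence. Their increments over $[s,t]$ are $C(t-s)$-Lipschitz in $z$. Differentiating the limit in $t$ for rational $z$, and extending by continuity, gives $B$. Similarly, $\EE S(t)-\EE S(s)$ is nonnegative definite, with norm at most $C(t-s+\tau)$. By Proposition \ref{Pap}, a further subsequence of $V_\delta$ converges to $\int_0^\cdot Q_s\,ds$, with $Q$ bounded and nonnegative definite. This proves (i).

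For (ii), define $\hat B_\delta$ as in \eqref{BV} with $\hat X_t$ in place of $\EE X_t$, and put $\hat Z=(X-\hat X)/\lambda$. By Proposition \ref{Pap},
\[
\sup_{t,z}|\hat B_\delta(t,z)-B_\delta(t,z)|+\|\hat Z-Z^\delta\|_\infty\le C\eta/\lambda\to0 .
\]
For $\psi\in\mathcal C$, let $\Gamma_\delta(\psi)$ be the solution of $\varphi_t=\int_0^t\hat B_\delta(s,\varphi_s)\,ds+\psi_t$, and define $\Gamma(\psi)$ in the same way with $B$. Then $\hat Z=\Gamma_\delta(\mathcal N)$. By Gronwall's lemma these maps are uniformly Lipschitz and, with $\varphi=\Gamma(\psi)$,
\begin{equation}\label{Gam}
\|\Gamma_\delta(\psi)-\Gamma(\psi)\|_\infty\le C\sup_t\Big|\int_0^t(\hat B_\delta-B)(s,\varphi_s)\,ds\Big|\to0 .
\end{equation}
The convergence follows by approximating $\varphi$ with step functions. So $\Gamma_\delta\to\Gamma$ uniformly on compact sets. Since $\mathcal N$ is exponentially tight, $Z^\delta$ and $\Gamma(\mathcal N)$ are exponentially equivalent. Proposition \ref{Pmart} and the contraction principle \cite[Theorems 4.2.1 and 4.2.13]{DZ} give (ii).

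\subsection{Proof of (iii)}

\begin{lemma}\label{Lid}
Two admissible pairs satisfy $I_{B,Q}=I_{B',Q'}$ if and only if $Q=Q'$ a.e.\ and $\varphi^{B,Q,h}=\varphi^{B',Q,h}$ for all $h\in L^2$. If, in addition, $Q$ is invertible a.e., then $\int_0^t(B-B')(s,z)\,ds=0$ for all $t$ and $z$.
\end{lemma}

\begin{proof}
Sufficiency is clear. Assume that $I_{B,Q}=I_{B',Q'}=:I$.

\textbf{Step 1.} Fix $s<t$ and a unit vector $v$. A path $\varphi^{B,Q,h}$ vanishes on $[0,s]$ if and only if $Q^{1/2}h=0$ a.e.\ there. If also $\|h\|_{L^2}\le1$, then Gronwall's lemma gives
\[
\varphi^{B,Q,h}_t=\int_s^tQ_r^{1/2}h_r\,dr+O\big((t-s)^{3/2}\big).
\]
Hence
\[
\sup\big\{\langle v,\varphi_t\rangle:\ \varphi|_{[0,s]}=0,\ I(\varphi)\le\tfrac12\big\}=\Big(\int_s^tv^*Q_rv\,dr\Big)^{1/2}+O\big((t-s)^{3/2}\big).
\]
The same holds with $Q'$. Divide by $\sqrt{t-s}$ and let $t\downarrow s$. Lebesgue's differentiation theorem gives $Q=Q'$ a.e.

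\textbf{Step 2.} Let $\varphi=\varphi^{B,Q,h}$ and $\varphi^s=\varphi^{B,Q,h\one_{[0,s]}}$. By \eqref{rate}, $\varphi^s$ is the unique minimizer of $I$ among the paths that agree with $\varphi$ on $[0,s]$, and the minimum is finite. Applying \eqref{rate} with $B'$, we see that this minimizer also solves $\dot\varphi^s_t=B'(t,\varphi^s_t)$ on $[s,T]$. So, for a.e.\ $t$, we have $B(t,\varphi^s_t)=B'(t,\varphi^s_t)$ for all rational $s<t$. Letting $s\uparrow t$ gives $B(t,\varphi_t)=B'(t,\varphi_t)$ for a.e.\ $t$. Thus $\varphi=\varphi^{B',Q,h}$.

\textbf{Step 3.} If $Q$ is invertible a.e., then $Q^{1/2}L^2$ is dense in $L^2$. The map $\Gamma$ is a homeomorphism of $\{\psi\in\mathcal C:\psi_0=0\}$, so the paths $\varphi^{B,Q,h}$ are dense in this space. By Step 2, $\int_0^t(B-B')(s,\varphi_s)\,ds=0$ for all $\varphi$ in this space. Approximating a constant path finishes the proof.
\end{proof}

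By (i), (ii) and the uniqueness of rate functions \cite[Lemma 4.1.4]{DZ}, the whole family satisfies an LDP if and only if all limit points $(B,Q)$ have the same $I_{B,Q}$. Along a sequence with limit $(B,Q)$, the argument for \eqref{Gam} gives $\varphi^{B_\delta,Q,h}\to\varphi^{B,Q,h}$. Lemma \ref{Lid} now yields (iii). \qed

\section{Proof of Theorem \ref{T2}}

\subsection{Convergence of the law and of the drift}
In case (a) of (H5), let $\WW$ be the $\WW_2$-distance between first marginals. In case (b), let $\WW=\WW_2$. In both cases Lemma \ref{Lpert} and \eqref{nulip} hold with $\WW$.

In case (a), the law $\bar\nu^x=\nu^{x,\delta_x\otimes\delta_0}$ is the required fixed point. In case (b), consider the nonlinear equation
\begin{equation}\label{nonlin}
dU_t=f(x,\delta_x\otimes\mathcal L_{U_t},U_t)\,dt+g(x,\delta_x\otimes\mathcal L_{U_t},U_t)\,dW_t .
\end{equation}
Two solutions with parameters $x$ and $x'$ satisfy
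\[
\frac d{dt}\EE|U_t-U'_t|^2\le-\kappa_0\EE|U_t-U'_t|^2+C|x-x'|^2.
\]
So \eqref{nonlin} has a unique square integrable invariant law $\bar\nu^x$, which is Lipschitz in $x$ for $\WW_2$. Invariance for \eqref{nonlin} is equivalent to $\bar\nu^x=\nu^{x,\Pi(x)}$. In both cases $\Pi$ is Lipschitz for $\WW$, so $\bar X$ is well defined.

\begin{lemma}\label{Lav}
For every $R$, all $t\in[0,T]$ and all $|x|\le R$,
\begin{equation}\label{close}
\WW(\mu_t,\bar\mu_t)+|\hat b(t,x)-\bar b(x,\bar\mu_t)|\le C_R\big(\eta+e^{-ct/\ep}\big),\qquad \|\EE X-\bar X\|_\infty\le C\eta .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Pi_t=\Pi(\hat X_t)$. We claim that
\begin{equation}\label{law}
\WW(\mu_t,\Pi_t)\le C\big(\eta+e^{-ct/\ep}\big).
\end{equation}
In case (a) this follows from Proposition \ref{Pap}. In case (b), fix $t$. Let $U$ solve \eqref{dec} with $x=\hat X_t$ and $\varpi\equiv\Pi_t$, starting from an independent variable with law $\bar\nu^{\hat X_t}$. Then $(\hat X_t,U_s)$ has law $\Pi_t$ for every $s$. By (H5) and Proposition \ref{Pap},
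\[
\ep\frac d{ds}\EE|Y_s-U_s|^2\le-\kappa_0\EE|Y_s-U_s|^2+C\big(\eta^2+(t-s)^2\big).
\]
Integrating over $[0,t]$ gives \eqref{law}.

Hence $\WW(\mu_r,\Pi_t)\le C(\eta+e^{-cr/\ep}+|t-r|)$. Compare the path $\mu$ with the constant path $\Pi_t$ by Lemma \ref{Lpert}, and then use (H2). After decreasing $c$, we obtain
\[
|\hat b(t,x)-\bar b(x,\Pi_t)|\le C_R\big(\eta+e^{-ct/\ep}\big).
\]
Taking $x=\hat X_t$ and applying Gronwall's lemma gives $\|\hat X-\bar X\|_\infty\le C\eta$. All the claims now follow from the Lipschitz continuity of $\Pi$ and $\bar b$ and from Proposition \ref{Pap}.
\end{proof}

Consequently, for every $R$,
\begin{equation}\label{BB}
\|Z^\delta-\bar Z^\delta\|_\infty+\int_0^T\sup_{|z|\le R}|B_\delta(t,z)-\bar B_\delta(t,z)|\,dt\le C_R\,\eta/\lambda\to0 .
\end{equation}

\subsection{Identification of the covariance}
Fix $(x,\mu)$, omit them from the notation, and let $U$ solve the frozen equation. By (H2) and (H4), the function $\Psi$ in \eqref{Psi} is well defined and Lipschitz in $y$. By the Markov property,
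\[
\mathfrak M_s=\int_0^s\big[F_\theta(U_r)-\sqrt\theta\,\bar b\big]dr+\Psi(U_s)-\Psi(U_0)+\sqrt{1-\theta}\int_0^s\sigma(U_r)\,dW_r
\]
is a martingale. Let $\bar q(x,\mu,y)=\EE[\mathfrak M_1\mathfrak M_1^*\,|\,U_0=y]$. If $U$ is stationary, then $\mathfrak M$ has stationary increments and $\Psi(U_s)$ is bounded in $L^2$. So the limit \eqref{GK} exists, and
\begin{equation}\label{Qq}
Q_\theta(x,\mu)=\int\bar q(x,\mu,y)\,\nu^{x,\mu}(dy).
\end{equation}
If $\Psi$ is $C^2$ in $y$, It\^o's formula gives $d\mathfrak M=(\sqrt{1-\theta}\,\sigma+\partial_y\Psi\,g)(U)\,dW$, which proves \eqref{Qexp}.

\begin{lemma}\label{LQ}
For every $t$, $V_\delta(t)\to\int_0^t\bar Q_s\,ds$.
\end{lemma}

\begin{proof}
Fix $t\in(0,T)$ and let $k=\lfloor t/\tau\rfloor$. By Proposition \ref{Pap} and dominated convergence, it suffices to show that $\EE q_k(X_k,Y_k)\to\bar Q_t$. By \eqref{close},
\begin{equation}\label{loc}
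\WW(\mu_{t_k+\ep r},\bar\mu_t)\to0\qquad\text{locally uniformly in }r\in\RR .
\end{equation}

\textbf{Step 1.} We show that $q_k(x,y)\to\bar q(x,\bar\mu_t,y)$. We have
\[
\tau/\ep\to1,\qquad\sqrt{\delta\ep}/\Delta\to\sqrt{1-\theta},\qquad(\ep/\Delta)F\to F_\theta.
\]
By \eqref{close} and \eqref{Khat}, also $(\ep/\Delta)\hat F(t_k+\ep r,x)\to\sqrt\theta\,\bar b(x,\bar\mu_t)$. Substitute $s=t_k+\ep r$ in the definition of $u(t_k,x,y)/\Delta$. The integrand is dominated by $Ce^{-\kappa r}w(x,y)$, and it converges by Lemma \ref{Lpert} and \eqref{loc}. Thus $u(t_k,x,y)/\Delta\to\Psi(x,\bar\mu_t,y)$, and the same holds at $t_{k+1}$. These functions are uniformly Lipschitz in $y$. Now make the same change of time in \eqref{dk}, and realize all the rescaled equations with one Brownian motion. By \eqref{stab} and \eqref{loc}, $d_k(x,y)/\Delta$ converges in $L^2$ to $\mathfrak M_1$, taken with parameters $(x,\bar\mu_t)$ and $U_0=y$. This proves the claim.

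\textbf{Step 2.} We show that the law of $(X_k,Y_k)$ converges weakly to $\delta_{\bar X_t}\otimes\nu^{\bar X_t,\bar\mu_t}$. The first component converges to $\bar X_t$ in $L^2$. Estimate \eqref{block} holds for the original system, with the same proof. Take expectations in it, and use Lemma \ref{Lpert} and \eqref{loc}. For Lipschitz $\phi$ we get
\[
\limsup_{\delta\to0}\big|\EE\phi(Y_k)-\bar P^{\bar X_t,\bar\mu_t}_L\phi(0)\big|\le Ce^{-\kappa L}\Lip\phi .
\]
Now let $L\to\infty$.

The functions $q_k$ are locally equicontinuous with quadratic growth, and $(X_k,Y_k)$ is bounded in $L^4$. So the two steps and \eqref{Qq} give $\EE q_k(X_k,Y_k)\to\bar Q_t$.
\end{proof}

\textbf{Proof of Theorem \ref{T2}.} By \eqref{BB} and Gronwall's lemma, $\varphi^{B_\delta,\bar Q,h}-\varphi^{\bar B_\delta,\bar Q,h}\to0$ in $\mathcal C$. Part (i) therefore follows from Theorem \ref{T1}(iii), Lemma \ref{LQ} and \eqref{BB}. Under the hypothesis of (ii), dominated convergence and \eqref{BB} give $(B_\delta,V_\delta)\to(B,\bar Q)$, and Theorem \ref{T1}(ii) applies. The last statement of (ii) is Lemma \ref{LC1} below. \qed

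\medskip
\textbf{Conclusions and future work.} For $K=0$ and under (H1)--(H3), Theorem \ref{T1} decides the validity of the MDP for every relation between $\ep$ and $\delta$ and at every moderate scale. For $K\ne0$ two questions remain. We do not know whether the condition $\sqrt\delta\log(1/\ep)\to0$, which comes from the logarithm in Lemma \ref{Lrem}, can be removed for Lipschitz coefficients. We also have not treated a homogenization term when $K$, $f$ or $g$ depends on the law of the fast component.

\section{Appendix}

\subsection{Differentiability of the averaged drift}

\begin{lemma}\label{LC1}
Assume {\rm(H1)--(H3)} and fix $\mu$. If $b,f,g$ are $C^1$ in $(x,y)$, then $\bar b(\cdot,\mu)$ is differentiable.
\end{lemma}

\begin{proof}
We omit $\mu$. For an SDE with $C^1$ coefficients whose derivatives are bounded, the solution is continuously differentiable in mean square with respect to parameters and initial data \cite[Chapter 2]{Kr}. So, if $\phi$ is $C^1$ and Lipschitz, then $\bar P^x_t\phi(y)$ is $C^1$ in $(x,y)$ with bounded derivatives.

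Fix $x$ and let $\Theta=\sum_{j\ge0}\big(\bar P^x_jb(x,\cdot)-\bar b(x)\big)$. By (H2), the series of gradients converges uniformly, so $\Theta$ is $C^1$ and Lipschitz. It satisfies $\Theta-\bar P^x_1\Theta=b(x,\cdot)-\bar b(x)$. Put $\Upsilon(x',y)=b(x',y)+\bar P^{x'}_1\Theta(y)$. Since $\nu^{x'}$ is invariant for $\bar P^{x'}_1$,
\begin{align*}
\bar b(x')-\bar b(x)&=\int\big[\Upsilon(x',y)-\Upsilon(x,y)\big]\nu^{x'}(dy)\\
&=\int_0^1\!\!\int\partial_x\Upsilon\big(x+s(x'-x),y\big)\,\nu^{x'}(dy)\,ds\ (x'-x).
\end{align*}
The function $\partial_x\Upsilon$ is bounded and continuous, and $\nu^{x'}\to\nu^x$ as $x'\to x$ by \eqref{nulip}. This proves the lemma.
\end{proof}

\subsection{Examples}\label{ssex}
In all the examples $n=m=1$, $d=2$, $K=0$ and $x_0=0$.

\begin{example}[Non-quadratic rate, and failure of the MDP]
Let $\sigma=(1,0)$, $f=-y$, $g=(0,1)$ and
\[
b(x,\mu,y)=y+\int\chi(x-x')\,\mu(dx'dy'),
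\]
where $\chi$ is Lipschitz and $\chi(0)=0$. Then (H1)--(H5) hold, $\bar X\equiv0$, $\bar Q\equiv1$ for every $\theta$, and $\bar B_\delta(t,z)=\chi(\lambda z)/\lambda$.

For $\chi(r)=-|r|$, the MDP holds in all regimes with the non-quadratic rate function
\[
I(\varphi)=\frac12\int_0^T\big(\dot\varphi_t+|\varphi_t|\big)^2dt .
\]
For $\chi(r)=r\sin\log|r|$, we have $\bar B_\delta(t,z)=z\sin(\log\lambda+\log|z|)$. By Theorem \ref{T2}(i), the MDP holds if and only if $\log\lambda(\delta)$ converges modulo $2\pi$. It fails, for instance, when $\ep=\delta$ and $\lambda=\delta^{1/4}$.
\end{example}

\begin{example}[The centering]
Let $b=y$, $\sigma=(1,0)$, $g=(0,1)$, $y_0=1$ and
\[
f(x,\mu,y)=-y+\psi\Big(\int y'\,\mu(dx'dy')\Big),\qquad\psi(r)=(r-r^5)\one_{\{|r|\le1\}}.
\]
Then (H1)--(H4) hold. The process $X-\EE X$ is the same as for $\psi=0$, so it satisfies the MDP with rate function $\frac12\int_0^T\dot\varphi_t^2\,dt$. Equation \eqref{nonlin} has a unique invariant law, which is centered, so the averaged path is $\bar X\equiv0$. However, $\EE Y_t=(1+4t/\ep)^{-1/4}$, and hence $\EE X_T\asymp\ep^{1/4}$. If $\delta=\ep$ and $\ep^{1/2}\ll\lambda\ll\ep^{1/4}$, then $(X_T-\bar X_T)/\lambda\to\infty$ in probability. So the mean in Theorem \ref{T1} cannot in general be replaced by the averaged path.
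\end{example}

\begin{example}[Boundedness of $g$]
Let $b=y$, $\sigma=0$, $f=-y$, $g=(0,y/2)$, $y_0=1$, $\delta=\ep$ and $\lambda=\ep^{1/4}$. All the assumptions hold except the boundedness of $g$. For a standard Brownian motion $\tilde W$,
\[
X_T=\ep\int_0^{T/\ep}e^{\tilde W_s/2-9s/8}\,ds,\qquad \EE X_T\le\ep .
\]
Therefore
\[
\PP(X_T>1)\ge\PP\Big(\inf_{1\le s\le2}\tilde W_s>2\log(1/\ep)+5\Big)\ge e^{-C\log^2\ep},
\]
whereas $a\asymp\ep^{-1/2}$. So no subsequence of $Z^\delta$ satisfies an LDP with speed $1/a$ and a good rate function.
\end{example}

\end{document}
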